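\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mes}{\operatorname{mes}}

\begin{document}

\title[Pointwise convergence for the periodic Airy equation]{Pointwise convergence for the periodic Airy equation below the Strichartz threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a new maximal estimate for cubic Weyl sums with arbitrary coefficients, by combining the Hardy--Littlewood method with differencing along the multiples of many small primes.

For complex numbers $a_n$, put
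\[
f(x,t)=\sum_{N\le n<2N}a_ne(nx+n^3t).
\]
We show that $\|\sup_t|f(\cdot,t)|\|_{L^2(\T)}\ll N^{3/8-c+\epsilon}\|a\|_{\ell^2}$ with $c=10^{-5}$. Consequently, solutions of the periodic Airy equation, and mean-zero solutions of the periodic KdV equation, converge almost everywhere to their data in $H^s(\T)$ whenever $s>3/8-c$. Thus the exponent $3/8$, which Bourgain's conjectural $L^8$ Strichartz estimate would give, is not the threshold in Carleson's problem for the Airy equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Carleson's convergence problem \cite{Car} for the Airy equation $4\pi^2u_t+u_{xxx}=0$ on the circle $\T=\R/\Z$.

\begin{problem}\label{prob}
Find the infimum $s_*$ of the numbers $s$ such that, for every $g\in H^s(\T)$, the solution
\begin{equation}\label{airy}
u(x,t)=\sum_{n\in\Z}\widehat g(n)e(nx+n^3t)
\end{equation}
tends to $g(x)$ as $t\to0$ for almost every $x$.
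\end{problem}

For the Schr\"odinger equation on $\T^d$, Strichartz estimates give convergence when $s>d/(d+2)$. This was shown by Moyua and Vega \cite{MV} for $d=1$, and by Compaan, Luc\`a and Staffilani \cite{CLS} in general. Cen, Gao and Zhang \cite{CGZ}, and Gottlieb Fenves and Tan \cite{GT}, recently proved that this exponent is the true threshold when $d\ge2$. For $d=1$, Demeter \cite{Dem} obtained level set estimates that go beyond the Strichartz bound.

For the Airy equation, the exponent that corresponds to the critical Strichartz estimate is $3/8$. We prove that $s_*<3/8$. We do not determine $s_*$, and we have not tried to optimise our small gain.

Throughout, $N\ge1$ is an integer, and we write
\[
f(x,t)=\sum_{N\le n<2N}a_ne(nx+n^3t),\qquad f^*(x)=\sup_{t\in\R}|f(x,t)|,\qquad \delta=2\cdot10^{-5}.
\]

\begin{theorem}\label{main}
For all complex numbers $a_n$, one has
\[
\|f^*\|_{L^2(\T)}\ll N^{3/8-\delta/2}(\log 2N)^{1/2}\|a\|_{\ell^2}.
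\]
\end{theorem}

Let us compare this with the two earlier approaches. A sharp Strichartz estimate $\|f\|_{L^p(\T^2)}\ll N^{1/2-4/p+\epsilon}\|a\|_{\ell^2}$ gives the exponent $1/2-1/p$ for $f^*$, by Bernstein's inequality in $t$. The case $p=14$, due to Hu and Li \cite{HL}, gives $3/7$. The case $p=10$, due to Hughes and Wooley \cite{HW}, gives $2/5$. The endpoint $p=8$, conjectured by Bourgain \cite{Bo93}, would give $3/8$. Alternatively, one may use the bound
\begin{equation}\label{kernelmax}
\Bigl\|\sup_t\Bigl|\sum_{1\le n\le N}e(nx+n^3t)\Bigr|\Bigr\|_{L^4(\T)}\ll N^{3/4+\epsilon}
\end{equation}
(see \cite[Theorem 1.2]{BCS} and \cite[Theorem 1.1]{CMYZ}). By duality it gives $3/8$ unconditionally. However, \eqref{kernelmax} is sharp, even in $L^1$ (see \cite[Section 1]{CMYZ}). So both approaches stop at $3/8$. In the other direction, the wave packet of Dahlberg and Kenig \cite{DK}, with $a_n=1$ for $N\le n\le N+\sqrt N/100$ and $a_n=0$ otherwise, shows that no exponent below $1/4$ is possible.

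\begin{corollary}\label{cor}
Let $s>3/8-10^{-5}$ and $g\in H^s(\T)$.

(i) For almost every $x$, the series \eqref{airy}, summed in dyadic blocks, converges uniformly in $t$, and $u(x,t)\to g(x)$ as $t\to0$.

(ii) Suppose that $g$ is real and has mean zero. Then the solution of the KdV equation $4\pi^2v_t+v_{xxx}+vv_x=0$ with data $g$ satisfies $v(x,t)\to g(x)$ as $t\to0$ for almost every $x$.
\end{corollary}

\begin{proof}
Let $u_N$ be the part of \eqref{airy} with $N\le|n|<2N$. Theorem \ref{main} and its complex conjugate show that $\|\sup_t|u_N|\|_{L^2}$ is summable over $N=1,2,4,\ldots$. This proves (i).

For (ii) we use the smoothing theorem of Erdo\u{g}an and Tzirakis \cite{ET}. For real mean-zero data in $H^s$ with $s>-1/2$, it states that $v-u\in C(\R;H^{s_1})$ for every $s_1<\min\{3s+1,s+1\}$. Taking $s_1=3/4$, we see that $v-u$ is continuous in $(x,t)$ and vanishes at $t=0$.
\end{proof}

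A nonzero mean adds a transport term to the linear flow. Our major arc argument needs this term to be absent, and we claim nothing in that case.

Theorem \ref{main} follows from a level set estimate.

\begin{theorem}\label{level}
If $\|a\|_{\ell^2}=1$ and $\lambda>0$, then
\[
\mes\{x\in\T:\ f^*(x)>\lambda\}\ll N^{3/4-\delta}\lambda^{-2}.
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We may suppose that $\|a\|_{\ell^2}=1$, so that $f^*\le N^{1/2}$. Multiply the bound in Theorem \ref{level} by $2\lambda$ and integrate over $1\le\lambda\le N^{1/2}$.
\end{proof}

We prove Theorem \ref{level} within the duality framework of Bourgain \cite{Bo89,Bo93}, which is also used in \cite{Dem}. The obstacle is Weyl's bound $N^{3/4+\epsilon}$ for cubic sums on the minor arcs. We do not improve it pointwise. Instead we show that it can be nearly attained for too few leading coefficients to matter. We difference along the multiples of a prime $p$, as in the $q$-analogue of van der Corput's method (compare \cite{HB}), and we keep the signs of the resulting theta functions. Poisson summation and reciprocity, used much as in \cite{BI}, turn each theta function into a function modulo $p$. Cancellation in the sum over $p$ then comes from a high moment, an idea that goes back to Linnik \cite{Lin}.

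\section*{Structure of the paper and notation}

Section \ref{sec2} reduces Theorem \ref{level} to a bound for a sum of Weyl sums. In Section \ref{sec3} we split this sum into major and minor arc parts, state Lemmas \ref{major} and \ref{minor}, and deduce the theorem. Those lemmas are proved in Sections \ref{sec4} and \ref{sec5}.

We write $e(z)=e^{2\pi iz}$ and $\LL=\log N$, and $\|\alpha\|$ is the distance from $\alpha$ to $\Z$. Points of $\T$ are $\Delta$-separated if their mutual distances are at least $\Delta$. Estimates containing $\epsilon$ hold for every $\epsilon>0$, with constants depending on $\epsilon$. We may and do assume that $N$ is large. We fix a smooth function $w\ge0$, supported in $[1/2,3]$ and equal to $1$ on $[1,2]$. We also fix a Schwartz function $\psi\ge0$ such that $\psi\ge1$ on $[-1,1]$ and $\widehat\psi$ is supported in $[-1,1]$.

\section{Preliminary manoeuvres}\label{sec2}

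We begin with a form of local constancy.

\begin{lemma}\label{const}
Fix $v\in C_c^\infty(\R)$ and $k\ge1$. For an absolutely summable sequence $(c_n)$, put
\[
F(x,t)=\sum_nc_ne(nx+n^3t),\qquad F_v(x,t)=\sum_nv(n/N)c_ne(nx+n^3t).
\]
Then $F_v(x,t)\ll\sup_y|F(y,t)|$. Moreover, if the points $x_j$ are $N^{-1}$-separated and $\|t_j-t_0\|\le N^{-3}$, then
\[
\sum_j|F_v(x_j,t_j)|^k\ll N\int_0^1|F(y,t_0)|^k\,dy.
\]
\end{lemma}

\begin{proof}
For $|\tau|\le1$, let $v_\tau(y)=v(y)e(\tau y^3)$. Then $\widehat{v_\tau}(\xi)\ll(1+|\xi|)^{-2}$ and
\[
F_v(x,t_0+\tau N^{-3})=\int_\R\widehat{v_\tau}(\xi)F(x+\xi/N,t_0)\,d\xi.
\]
The first claim follows on taking $\tau=0$. The second follows from H\"older's inequality and the bound $\sum_j\sum_{l\in\Z}(1+N|y+l-x_j|)^{-2}\ll1$.
\end{proof}

Part (i) of the next lemma is a version of the divisor argument of Br\"udern \cite[Lemma 2]{Br} and Bourgain \cite{Bo89}.

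\begin{lemma}\label{spacing}
Let $t_1,\ldots,t_M\in\T$ with $M\le N$. Suppose that for each $i$ there are at most $D$ indices $j$ with $\|t_i-t_j\|\le N^{-3}$. Let $1\le V\le N$.

(i) There are $O(N^\epsilon VDM)$ triples $(i,j,q)$ with $1\le q\le V$ and $\|q(t_i-t_j)\|\le VN^{-3}$.

(ii) There are $O(N^\epsilon V^2DM)$ quadruples $(i,j,q,q')$ with $1\le q,q'\le V$ and $\|qt_i-q't_j\|\le VN^{-3}$.
\end{lemma}

\begin{proof}
For any finite family $(\alpha_i)$ in $\T$ and any $L\ge1$, Poisson summation with $\psi$ and with $\widehat\psi$ gives the familiar relation
\begin{equation}\label{fejer}
\#\{(i,j):\|\alpha_i-\alpha_j\|\le1/L\}\asymp\frac1L\sum_{|k|\le L}\Bigl|\sum_ie(k\alpha_i)\Bigr|^2.
\end{equation}
Put $\mu(k)=\sum_ie(kt_i)$ and
\[
\Sigma=VN^{-3}\sum_{1\le q\le V}\ \sum_{|k|\le N^3/V}|\mu(qk)|^2.
\]
By \eqref{fejer}, the count in (i) is $O(\Sigma)$. By \eqref{fejer} and Cauchy's inequality in $q$, the count in (ii) is $O(V\Sigma)$. We separate $k=0$, use the divisor bound, and apply \eqref{fejer} once more. This gives
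\[
\Sigma\ll V^2M^2N^{-3}+VN^{\epsilon-3}\sum_{|k|\le N^3}|\mu(k)|^2\ll N^\epsilon VDM.\qedhere
\]
\end{proof}

Define the kernel
\[
K(x,t)=\sum_nw(n/N)e(nx+n^3t).
\]

\begin{lemma}\label{dual}
Let $\|a\|_{\ell^2}=1$, and suppose that $E=\{x\in\T:f^*(x)>\lambda\}$ is nonempty. Then there are points $z_i=(x_i,t_i)$, for $1\le i\le M$, with the following properties. The $x_i$ are $N^{-1}$-separated, so that $M\le N$, and $\mes E\le2M/N$. For each $i$ there are $O(N\lambda^{-2})$ indices $j$ with $\|t_i-t_j\|\le N^{-3}$. Finally,
\begin{equation}\label{gram}
\lambda^2M^2\le\sum_{i,j}|K(z_i-z_j)|.
\end{equation}
\end{lemma}

\begin{proof}
Let the $x_i$ form a maximal $N^{-1}$-separated subset of $E$, and choose $t_i$ with $|f(z_i)|>\lambda$. The bound for $\mes E$ follows from maximality. The bound for the number of $j$ is Lemma \ref{const} with $F=f$, $v=w$ and $k=2$. For suitable $\kappa_i$ of modulus one, we have
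\[
\lambda M\le\sum_na_n\sum_i\kappa_ie(nx_i+n^3t_i).
\]
Apply Cauchy's inequality, insert the weight $w(n/N)$ and expand the square to obtain \eqref{gram}.
\end{proof}

\section{The Hardy--Littlewood dissection}\label{sec3}

For $d\in\{1,3\}$, define the height
\[
H_d(\alpha)=\min_{q\ge1}\bigl(q+N^d\|q\alpha\|\bigr).
\]
Dirichlet's theorem gives $H_d(\alpha)\le2N^{d/2}$. Put $\eta=1/500$, and define the major and minor arcs by
\[
\mathfrak M=\{t\in\T:\ H_3(t)\le N^{3/2-\eta}\},\qquad\mathfrak m=\T\setminus\mathfrak M.
\]
With the points of Lemma \ref{dual}, and for $\mathfrak B\subseteq\T$, write
\[
U(\mathfrak B)=\sum_{i,j:\ t_i-t_j\in\mathfrak B}|K(z_i-z_j)|.
\]

\begin{lemma}\label{major}
If $\lambda^2\ge N^{3/4-\delta}$, then $U(\mathfrak M)\ll MN^{7/4-\delta}$.
\end{lemma}

\begin{lemma}\label{minor}
One has $U(\mathfrak m)\ll MN^{7/4-\delta}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{level}]
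The claim is trivial if $\lambda^2<N^{3/4-\delta}$ or if $E$ is empty. Otherwise \eqref{gram} and the two lemmas give $\lambda^2M\ll N^{7/4-\delta}$. Since $\mes E\le2M/N$, the theorem follows.
\end{proof}

\section{Major arc estimates}\label{sec4}

Write $S(q,a,m)=\sum_{y\bmod q}e((ay^3+my)/q)$. The following bound is classical (compare \cite{Ho}), and we include its short proof.

\begin{lemma}\label{complete}
If $(a,q)=1$, then $S(q,a,m)\ll q^{1/2+\epsilon}(q,m)^{1/4}$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may take $q=p^k$. The Hua--Weil bound \cite[Lemma 4.1]{Va} states that $S(q,a,m)\ll q^{1/2+\epsilon}(q,m)$. This suffices if $p\nmid m$. It also suffices if $p=3$ and either $9\nmid m$ or $k\le2$. If $k=1$ and $p\mid m$, the sum is a cubic Gauss sum and is $O(p^{1/2})$.

In the remaining cases, average over the shifts $y\mapsto y+p^{k-1}l$, or over $y\mapsto y+3^{k-2}l$ when $p=3$. This shows that only the terms with $p\mid y$ contribute. For $k=2$ the sum is therefore $p$. For $k\ge3$ it vanishes unless $p^2\mid m$, and then it equals $p^2S(p^{k-3},a,m/p^2)$. Since
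\[
p^2p^{(k-3)/2}(p^{k-3},m/p^2)^{1/4}\le p^{k/2}(p^k,m)^{1/4},
\]
the result follows by induction on $k$.
\end{proof}

\begin{lemma}\label{kernel}
For all $x$ and $t$, one has
\begin{equation}\label{kernelbound}
K(x,t)\ll N^\epsilon H_3(t)^{1/2}+N^{1+\epsilon}\bigl(H_3(t)H_1(x)\bigr)^{-1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Put $Q=H_3(t)$. The minimising $q$ gives $t=a/q+\beta$ with $(a,q)=1$ and $Q=q(1+N^3|\beta|)$. By Poisson summation,
\[
K(x,t)=\frac1q\sum_{m\in\Z}S(q,a,m)I(x-m/q),\qquad I(\xi)=\int_\R w(y/N)e(\xi y+\beta y^3)\,dy.
\]
The trivial bound and the second derivative test give $I(\xi)\ll N(q/Q)^{1/2}$. When $N|\xi|\ge N^\epsilon Q/q$, integration by parts gives $I(\xi)\ll_AN(N|\xi|)^{-A}$ for every $A$. Hence, by Lemma \ref{complete},
\[
K(x,t)\ll1+N^{1+\epsilon}Q^{-1/2}\sum_{|m-qx|\le N^{\epsilon-1}Q}(q,m)^{1/4}.
\]
Suppose that $(q,m)=g$ for some $m$ in this range. Testing the denominator $q/g$ shows that $H_1(x)\le2N^\epsilon Q/g$. Also, the range contains at most $1+2N^{\epsilon-1}Q/g$ multiples of $g$. Summing over the divisors $g$ of $q$, we find that the sum over $m$ is
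\[
\ll N^{2\epsilon}\bigl((Q/H_1(x))^{1/4}+Q/N\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{major}]
The first term in \eqref{kernelbound} contributes
\[
\ll M^2N^{3/4-\eta/2+\epsilon}\le MN^{7/4-\eta/2+\epsilon}.
\]
For the second term we distinguish two ranges.

(a) \emph{The pairs with $H_3(t_i-t_j)>N^{3/5}$.} For fixed $i$, the separation of the $x_j$ shows that at most $\sum_{q\le V}q(2V/q+1)\le3V^2$ indices $j$ satisfy $H_1(x_i-x_j)\le V$. As $H_1\le2N^{1/2}$, a dyadic summation gives $\sum_jH_1(x_i-x_j)^{-1/4}\ll N^{7/8}$. So these pairs contribute
\[
\ll MN^{1-3/20+7/8+\epsilon}=MN^{69/40+\epsilon}.
\]

(b) \emph{The pairs with $H_3(t_i-t_j)\le N^{3/5}$.} By Lemmas \ref{spacing}(i) and \ref{dual}, there are $O(N^{1+\epsilon}VM\lambda^{-2})$ pairs with $H_3(t_i-t_j)\le V$. After a dyadic summation, the contribution is
\[
\ll N^{2+\epsilon}(N^{3/5})^{3/4}M\lambda^{-2}\le MN^{17/10+\delta+\epsilon}.
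\]

All three bounds are $O(MN^{7/4-\delta})$ when $\epsilon$ is small.
\end{proof}

\section{Minor arc estimates}\label{sec5}

In this section we use Gaussian weights. Put
\[
\Gamma(x,t)=\sum_{n\in\Z}e^{-\pi n^2/N^2}e(nx+n^3t),\qquad\theta(\beta)=\sum_{m\in\Z}e^{-2\pi m^2/N^2}e(\beta m^2).
\]
In the notation of Lemma \ref{const}, we have $K=\Gamma_v$ with $v(y)=w(y)e^{\pi y^2}$. We first record some standard consequences of the minor arc condition.

\begin{lemma}\label{standard}
Let $t\in\mathfrak m$. If $X\le N^{21/10}$ and $\Delta\le N^{-9/10}$, then
\begin{equation}\label{bohr}
\#\{|n|\le X:\ \|nt\|\le\Delta\}\ll X\Delta+N^{2/3}.
\end{equation}
Furthermore,
\begin{equation}\label{means}
\int_0^1|\Gamma(x,t)|^4\,dx\ll N^{2+\epsilon},\qquad\sum_{1\le h\le2N\LL}|\theta(6ht)|^2\ll N^{2+\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
The lattice $\{(n,N^3(nt-a)):n,a\in\Z\}$ has covolume $N^3$, and its nonzero vectors have length $\gg H_3(t)$. The count in \eqref{bohr} is therefore
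\[
\ll1+(X+\Delta N^3)/H_3(t)+X\Delta,
\]
which proves \eqref{bohr}.

Poisson summation shows that $\sum_me^{-4\pi(m+y)^2/N^2}e(\alpha m)\ll Ne^{-\pi N^2\|\alpha\|^2/4}$ for real $y$ and $\alpha$. We parametrise the solutions of $n_1+n_2=n_3+n_4$ by $(n,n+h+r,n+h,n+r)$, and we difference $\theta$ once. This gives
\begin{align*}
\int_0^1|\Gamma(x,t)|^4\,dx&\ll N\sum_{h,r\in\Z}e^{-\pi(h^2+r^2)/N^2}e^{-\pi N^2\|6hrt\|^2/4},\\
|\theta(6ht)|^2&\ll N\sum_{r\in\Z}e^{-\pi r^2/N^2}e^{-\pi N^2\|12hrt\|^2/4}.
\end{align*}
In both parts of \eqref{means}, the terms with $hr=0$ contribute $O(N^2\LL)$. The other terms are negligible unless $|h|,|r|\le2N\LL$ and the distance to $\Z$ in the exponent is at most $\LL/N$. By \eqref{bohr} and the divisor bound, there are $O(N^{1+\epsilon})$ such pairs $(h,r)$.
\end{proof}

Next we show that the multiples of many minor arc points are well spread.

\begin{lemma}\label{collide}
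Let $\mathcal T\subseteq\mathfrak m$ be an $N^{-3}$-separated set of $T\le N$ points. The number of solutions of
\begin{equation}\label{collision}
\|6ht-6h't'\|\le N^{-2},\qquad t,t'\in\mathcal T,\quad1\le h,h'\le N/6,
\end{equation}
is $O(N^{1/2+\eta}T^2+N^{3/2+\epsilon}T)$.
\end{lemma}

\begin{proof}
Fix $t$ and $t'$. Let $\lambda_1\le\lambda_2\le\lambda_3$ be the successive minima of $\Z^3$ for the body
\[
\mathcal B=\{(h,h',a)\in\R^3:\ |h|,|h'|\le N/6,\ |6ht-6h't'-a|\le N^{-2}\}.
\]
This body has volume $2/9$, so $\lambda_3>1$ by Minkowski's second theorem.

Suppose first that $\lambda_2\le1$. Then $\mathcal B$ contains $O(1/(\lambda_1\lambda_2))$ integer points. Take independent integer vectors $(h_i,h_i',a_i)\in\lambda_i\mathcal B$ for $i=1,2$, and put $q=6(h_1h_2'-h_2h_1')$. Then $|q|\le\lambda_1\lambda_2N^2/3$. Eliminating $t'$ and $t$ in turn, we see that both
\[
|qt-(h_2'a_1-h_1'a_2)|\quad\text{and}\quad|qt'-(h_2a_1-h_1a_2)|
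\]
are at most $\lambda_1\lambda_2/(3N)$. If $q=0$, then all three minors of the two vectors vanish, which is impossible. Hence $H_3(t)\le\lambda_1\lambda_2N^2$, and the pair $(t,t')$ gives $O(N^{1/2+\eta})$ solutions.

It remains to treat the pairs with $\lambda_2>1$ that give at least $N^{1/2}$ solutions. For such a pair, all solutions are multiples of one primitive vector $(h_0,h_0',a_0)$ with $h_0,h_0'\ge1$. Suppose that their number lies in $[N/V,2N/V]$, where $1\le V\le N^{1/2}$. Then
\[
6h_0\le V,\qquad6h_0'\le V,\qquad\|6h_0t-6h_0't'\|\le VN^{-3}.
\]
By Lemma \ref{spacing}(ii), there are $O(N^\epsilon V^2T)$ such pairs, and they give $O(N^{1+\epsilon}VT)$ solutions. A dyadic summation over $V$ finishes the proof.
\end{proof}

We now fix
\[
P=N^{1/504},\qquad\ell=280,
\]
so that $P^{18\ell/5}=N^2$. Let $\PP$ be the set of primes $p\equiv1\pmod4$ in $(P,2P]$. Then $|\PP|\gg P/\LL$.

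\begin{lemma}\label{moment}
For $p\in\PP$ and $1\le c<P/2$, let $B_{p,c}$ be complex numbers such that
\begin{equation}\label{Bbounds}
\sum_c|B_{p,c}|^2\ll1,\qquad\sum_c|B_{p,c}|\ll P^{3/10}.
\end{equation}
For integers $r$ and $k$, put
\begin{equation}\label{phi}
\phi_p(r,k)=\Bigl(\frac rp\Bigr)\sum_{1\le c<P/2}B_{p,c}\,e\Bigl(\frac{\bar rkc^2}p\Bigr),
\end{equation}
where $r\bar r\equiv1\pmod p$, and where $\phi_p(r,k)=0$ if $p\mid r$. Then, for $X\ge1$,
\[
\sum_{|r|,|k|\le X}\Bigl|\sum_{p\in\PP}\phi_p(r,k)\Bigr|^{2\ell}\ll X^2P^\ell+P^{23\ell/5}.
\]
\end{lemma}

\begin{proof}
Insert the weight $\psi(r/X)\psi(k/X)$ and expand the power. Consider one $2\ell$-tuple of primes. Let $d$ be the product of its distinct members, and let $m_p$ be the multiplicity of $p$. The tuple gives a function $\Phi=\prod_{p\mid d}\Phi_p$, in which $\Phi_p$ is a product of $m_p$ factors $\phi_p$ or $\overline{\phi_p}$. By Poisson summation, its contribution is
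\begin{equation}\label{poisson}
X^2\sum_{\xi\in\Z^2}\widehat\psi(X\xi_1/d)\,\widehat\psi(X\xi_2/d)\,\widehat\Phi(\xi),
\end{equation}
where $\widehat\Phi(\xi)=d^{-2}\sum_{r,k\bmod d}\Phi(r,k)e((\xi_1r+\xi_2k)/d)$. The number $\widehat\Phi(\xi)$ is the product of the corresponding coefficients of the $\Phi_p$, each evaluated at a unit multiple of $\xi$.

Suppose that $m_p=1$. The sum over $k$ forces $\pm\bar rc^2+\xi_2\equiv0\pmod p$. For each $c$ this has one solution $r$ if $p\nmid\xi_2$, and none otherwise. Thus
\[
\widehat{\Phi_p}(0)=0,\qquad\widehat{\Phi_p}(\xi)\ll P^{-7/10}.
\]
Suppose next that $m_p\ge2$. The squares $c^2$ are distinct modulo $p$, so $\phi_p$ has mean square $O(1)$. Since $\phi_p\ll P^{3/10}$, we obtain
\[
\widehat{\Phi_p}(\xi)\ll P^{3(m_p-2)/10}.
\]

Only $O(d^2/X^2)$ nonzero vectors $\xi$ occur in \eqref{poisson}. In both cases above, $p^2\widehat{\Phi_p}(\xi)\ll P^{13m_p/10}$. The nonzero $\xi$ therefore contribute $O(P^{13\ell/5})$ for each tuple, and $O(P^{23\ell/5})$ in all.

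The term $\xi=0$ vanishes unless every $m_p\ge2$. In that case the tuple has $j\le\ell$ distinct members. There are $O(P^j)$ such tuples, and together they contribute $O(X^2P^{j+3(\ell-j)/5})=O(X^2P^\ell)$.
\end{proof}

To apply this to theta functions, we need suitable rational approximations. Call $\beta\in\T$ \emph{bad} if $\|r\beta\|\le N^{-1}P^{-3/5}$ for some integer $1\le r\le NP^{2/5}$. Call it \emph{good} otherwise.

Let $\beta$ be good. The unimodular lattice of vectors
\[
\bigl(r/(NP^{1/2}),\ NP^{1/2}(r\beta-b)\bigr),\qquad r,b\in\Z,
\]
has no nonzero vector of supremum norm at most $P^{-1/10}$. By Minkowski's second theorem, it has a basis of supremum norm at most $P^{1/10}$. Arrange that the values of $r$ for the basis vectors satisfy $r_1\ge r_2\ge0$. They are coprime, and the determinant shows that $r_1\ge\frac12NP^{2/5}$. Take the first vector if $r_1$ is odd, and the sum of the two otherwise. We obtain coprime integers $b$ and $r$ such that
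\begin{equation}\label{approx}
r\text{ is odd},\qquad\tfrac12NP^{2/5}\le r\le2NP^{3/5},\qquad|r\beta-b|\le2N^{-1}P^{-2/5}.
\end{equation}
For each good $\beta$ we fix one such fraction $\mathfrak f(\beta)=b/r\in\T$. Let $\mathcal F$ be the set of fractions that occur. By \eqref{approx},
\begin{equation}\label{samefraction}
\mathfrak f(\beta)=\mathfrak f(\beta')\quad\Longrightarrow\quad\|\beta-\beta'\|\le N^{-2}.
\end{equation}

\begin{lemma}\label{theta}
There is a function $Z:\mathcal F\to[0,\infty)$ with
\begin{equation}\label{Zmoment}
\sum_{\mathfrak f\in\mathcal F}Z(\mathfrak f)^{2\ell}\ll N^2P^{\ell+12}
\end{equation}
and with the following property. If $\beta$ is good and $\mathfrak f(\beta)=b/r$, then for all real $\gamma_1,\gamma_3$,
\[
\sum_{p\in\PP,\ p\nmid r}e(\gamma_1p+\gamma_3p^3)\theta(p\beta)\ll N^{1/2}\bigl(Z(b/r)+P^{4/5}\bigr).
\]
\end{lemma}

\begin{proof}
Define $0\le k<r$ by $4bk\equiv1\pmod r$, and put
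\[
\rho=r/N,\qquad\sigma=N(r\beta-b),\qquad\tau=k/r,\qquad\omega_p=p\sigma+i\rho.
\]
We may take $\gamma_1,\gamma_3\in[0,1]$. Then $(\rho,\sigma,\tau,\gamma_1,\gamma_3)$ lies in the box
\[
\Omega=[\tfrac12P^{2/5},2P^{3/5}]\times[-2P^{-2/5},2P^{-2/5}]\times[0,1]^3.
\]
Throughout $\Omega$ one has $P^{2/5}\ll|\omega_p|\ll P^{3/5}$.

Write $\zeta=\omega_p/(Nr)$, so that $\theta(p\beta)=\sum_me((pb/r+\zeta)m^2)$. Poisson summation gives
\[
\theta(p\beta)=\frac{(-2i\zeta)^{-1/2}}r\sum_{c\in\Z}e\Bigl(-\frac{c^2}{4r^2\zeta}\Bigr)\sum_{y\bmod r}e\Bigl(\frac{pby^2+cy}r\Bigr).
\]
Let $p\nmid r$ and $p\bar p\equiv1\pmod r$. Since $r$ is odd, the Gauss sum equals
\[
\varepsilon_r\sqrt r\Bigl(\frac{pb}r\Bigr)e\Bigl(-\frac{\bar pkc^2}r\Bigr),
\]
where $\varepsilon_r\in\{1,i\}$ depends only on $r$. We have $(\frac pr)=(\frac rp)$ by quadratic reciprocity, and $\bar p/r+\bar r/p\equiv1/(pr)\pmod1$. Hence
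\begin{equation}\label{thetaformula}
\theta(p\beta)=\varepsilon_r\Bigl(\frac br\Bigr)N^{1/2}\Bigl(\frac rp\Bigr)\sum_{c\in\Z}A_{p,c}\,e\Bigl(\frac{\bar rkc^2}p\Bigr),
\end{equation}
where
\[
A_{p,c}=(-2i\omega_p)^{-1/2}e\Bigl(-\frac{c^2\tau}p-\frac{c^2}{4\rho\omega_p}\Bigr),\qquad|A_{p,c}|=|2\omega_p|^{-1/2}\exp\Bigl(-\frac{\pi c^2}{2|\omega_p|^2}\Bigr).
\]
The terms with $c=0$ or $|c|\ge P/2$ contribute $O(P^{-1/5})$ to the sum in \eqref{thetaformula}. Put $B_{p,c}=2e(\gamma_1p+\gamma_3p^3)A_{p,c}$ and define $\phi_p$ by \eqref{phi}. The sum in the lemma then has modulus
\begin{equation}\label{reduced}
N^{1/2}\Bigl(\Bigl|\sum_{p\in\PP}\phi_p(r,k)\Bigr|+O(P^{4/5})\Bigr).
\end{equation}

We now regard $B_{p,c}$ as a function on $\Omega$, without reference to $r$ and $k$. It satisfies \eqref{Bbounds} everywhere on $\Omega$. Its derivatives in $\rho,\sigma,\tau,\gamma_1$ are $O((P+c^2P^{-1/5})|A_{p,c}|)$, and its derivative in $\gamma_3$ is $O(P^3|A_{p,c}|)$. Summed over $p$ and $c$, these bounds are $O(P^{23/10})$ and $O(P^{43/10})$ respectively.

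Take a grid in $\Omega$ with mesh $P^{-3/2}$ in the first four variables and mesh $P^{-7/2}$ in $\gamma_3$. It has $O(P^{10})$ points. Moving the parameters to a nearest grid point changes $\sum_p\phi_p(r,k)$ by $O(P^{4/5})$. Let $Z(b/r)$ be the maximum of $|\sum_p\phi_p(r,k)|$ over the grid. The pointwise bound then follows from \eqref{reduced}.

Finally, $(r,k)$ determines $b/r\in\T$. We apply Lemma \ref{moment} with $X=2NP^{3/5}$ at each grid point and use $P^{23\ell/5}=N^2P^\ell$. This proves \eqref{Zmoment}.
\end{proof}

We can now show that Weyl's bound is seldom approached.

\begin{lemma}\label{large}
Let $\mathcal T\subseteq\mathfrak m$ be $N^{-3}$-separated, and suppose that $\sup_x|\Gamma(x,t)|\ge N^{3/4-\delta}$ for every $t\in\mathcal T$. Then $|\mathcal T|<N^{1-\eta}$.
\end{lemma}

\begin{proof}
Suppose not. After passing to a subset, we may assume that $T=|\mathcal T|=\lceil N^{1-\eta}\rceil$. Fix $t\in\mathcal T$, and choose $x$ attaining the supremum.

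For $p\in\PP$, split $\Gamma(x,t)$ into residue classes modulo $2p$ and apply Cauchy's inequality. Two integers in the same class have the form $m+ph$ and $m-ph$. Thus
\[
N^{3/2-2\delta}\le2p\sum_{h\in\Z}G_{p,h},\qquad G_{p,h}=e^{-2\pi p^2h^2/N^2}e(2phx+2p^3h^3t)\,\theta(6pht).
\]
Put $J=N\LL/P$. We have $G_{p,0}\ll N$ and $G_{p,-h}=\overline{G_{p,h}}$, and the terms with $|h|>J$ are negligible. Dividing by $2p$ and summing over $p$, we get
\begin{equation}\label{bias}
\operatorname{Re}\sum_{1\le h\le J}\ \sum_{p\in\PP}G_{p,h}\gg N^{3/2-2\delta}\LL^{-1}.
\end{equation}

If $6ht$ is bad, then $h$ divides a positive integer $n\le6N^2\LL P^{-3/5}$ with $\|nt\|\le N^{-1}P^{-3/5}$. By \eqref{bohr} and the divisor bound, this happens for $O(N^{1+\epsilon}P^{-6/5})$ values of $h$. If $6ht$ is good, then only $O(1)$ primes in $\PP$ divide the denominator of $\mathfrak f(6ht)$. These two situations account for $O(N^{1+\epsilon}P^{-1/5})$ pairs $(p,h)$. Each integer up to $2N\LL$ has $O(1)$ representations as $ph$. So, by Cauchy's inequality and \eqref{means}, these pairs contribute $O(N^{3/2+\epsilon}P^{-1/10})$ to \eqref{bias}. We may discard them, since $1/5040>2\delta$.

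The function $e^{-2\pi y^2}$ is the Fourier transform of a probability measure. For fixed $h$, the Gaussian factor in $G_{p,h}$ is therefore an average of phases that are linear in $p$. Hence Lemma \ref{theta} applies to the remaining sum over $p$. The terms $P^{4/5}$ contribute $O(N^{3/2}\LL P^{-1/5})$ in total, which may also be discarded. We conclude that
\[
\sum_{\substack{1\le h\le J\\6ht\text{ good}}}Z(\mathfrak f(6ht))\gg N^{1-2\delta}\LL^{-1}=JPN^{-2\delta}\LL^{-2}.
\]

Let $\nu(\mathfrak f)$ be the number of pairs $(t,h)$, with $t\in\mathcal T$ and $1\le h\le J$, for which $6ht$ is good and $\mathfrak f(6ht)=\mathfrak f$. Then $\sum\nu(\mathfrak f)\le TJ$. Since $J\le N/6$, we deduce from \eqref{samefraction} and Lemma \ref{collide} that
\[
\sum_{\mathfrak f}\nu(\mathfrak f)^2\ll N^{1/2+\eta+\epsilon}T^2.
\]
Now sum over $t$, and use H\"older's inequality and \eqref{Zmoment}. We obtain
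\begin{align*}
\bigl(TJPN^{-2\delta}\LL^{-2}\bigr)^{2\ell}
&\ll\Bigl(\sum_{\mathfrak f}\nu(\mathfrak f)\Bigr)^{2\ell-2}\Bigl(\sum_{\mathfrak f}\nu(\mathfrak f)^2\Bigr)\Bigl(\sum_{\mathfrak f}Z(\mathfrak f)^{2\ell}\Bigr)\\
&\ll(TJ)^{2\ell}N^{1/2+\eta+\epsilon}P^{\ell+14}.
\end{align*}
Thus $P^{\ell-14}\ll N^{1/2+\eta+4\ell\delta+\epsilon}$. However, $P^{\ell-14}=N^{19/36}$, and
\[
\tfrac{19}{36}>0.527>0.5244=\tfrac12+\eta+4\ell\delta.
\]
This is a contradiction for small $\epsilon$ and large $N$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{minor}]
By Lemma \ref{const}, there is a constant $C$ such that $|K(x,t)|\le C\sup_y|\Gamma(y,t)|$. Fix $i$. Let $\mathcal J$ be the set of $j$ with
\[
t_i-t_j\in\mathfrak m\qquad\text{and}\qquad|K(z_i-z_j)|\ge CN^{3/4-\delta}.
\]
The other $j$ with $t_i-t_j\in\mathfrak m$ contribute $O(N^{7/4-\delta})$, since $M\le N$.

Let $\mathcal T$ be a maximal $N^{-3}$-separated subset of $\{t_i-t_j:j\in\mathcal J\}$. Lemma \ref{large} gives $|\mathcal T|<N^{1-\eta}$. Every $t_i-t_j$ with $j\in\mathcal J$ lies within $N^{-3}$ of a point of $\mathcal T$. So Lemma \ref{const} with $k=4$, together with \eqref{means}, gives
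\[
\sum_{j\in\mathcal J}|K(z_i-z_j)|^4\ll N\sum_{t\in\mathcal T}\int_0^1|\Gamma(y,t)|^4\,dy\ll N^{4-\eta+\epsilon}.
\]
Since $\eta>4\delta$, it follows that
\[
\sum_{j\in\mathcal J}|K(z_i-z_j)|\ll N^{-9/4+3\delta}N^{4-\eta+\epsilon}\ll N^{7/4-\delta}.
\]
Summing over $i$ proves the lemma.
\end{proof}

\end{document}
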